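\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Dyadic blocks and the Calder\'on couple $(\widetilde{L^p},L^{\infty})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Le\'snik says that $(\widetilde{L^p},L^{\infty})$ is a Calder\'on couple for $1\leq p<\infty$, where $\widetilde{L^p}$ consists of the functions whose least nonincreasing majorant lies in $L^p$. We give a short direct proof, the same for all $p$. The required operator is a sum of rank-one operators, one for each dyadic interval, and the only tool is the scalar Hahn--Banach theorem. Neither Calder\'on's theorem nor its monotone refinement is needed, and there is no passage to the limit.
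\end{abstract}
\maketitle

\footnotetext[1]{2010 \textit{Mathematics Subject Classification}: 46E30, 46B42, 46B70}
\footnotetext[2]{\textit{Key words and phrases}: Calder\'on couple, nonincreasing majorant, $K$-functional}

\section{Introduction}

Calder\'on \cite{Ca66} proved that if the nonincreasing rearrangements of $f,g\in L^1+L^\infty$ satisfy $\int_0^t g^*\leq\int_0^t f^*$ for all $t>0$, then $g$ is the image of $f$ under an operator which is a contraction on both $L^1$ and $L^\infty$. These integrals are the $K$-functionals of $g$ and $f$. Couples in which an inequality between $K$-functionals always comes from a bounded operator are now called {\it Calder\'on couples}. By the work of Brudnyi and Krugljak \cite{BK91}, the $K$-method describes all their interpolation spaces. Further examples may be found in \cite{AC84}, \cite{Ka93}, \cite{LS71} and \cite{MS06}.

This paper concerns the spaces
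\[
\widetilde{L^p}=\{f:\widetilde f\in L^p\},\qquad\text{where }\ \widetilde f(t)=\esssup_{s\geq t}|f(s)|,\quad t>0.
\]
Le\'snik \cite{Le15} showed that $(\widetilde{L^p},L^\infty)$ is a Calder\'on couple for $1\leq p<\infty$. For $p=1$ he composed three operators,
\[
f\longmapsto\widetilde f\longmapsto\widetilde g\longmapsto g.
\]
The first is built from level sets and Banach limits, and the last is a multiplication. The middle one is the monotone substochastic operator of Bennett and Sharpley \cite{BS86}, which he obtained from a monotone version of the Hardy--Littlewood--P\'olya theorem and a limiting argument. The case $p>1$ was then deduced from a theorem of Avni and Cwikel \cite{AC12}. Masty\l o and Sinnamon \cite{MS17} shortened the first step by means of the Hahn--Banach--Kantorovich theorem, and still quoted \cite{BS86} for the second. One may also use the transfer theorems of \cite{MS17} or of Kiwerski and Tomaszewski \cite{KT24}, which take as input the Calder\'on property of $(L^p,L^\infty)$, proved in \cite{Ca66} and \cite{LS71}. Thus each of these arguments rests on Calder\'on's theorem or on a refinement of it.

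We shall go from $f$ to $g$ in one step. The half-line is cut into consecutive intervals on which $\widetilde f^{\,p}$ has the same integrals as $\widetilde g^{\,p}$ has on the dyadic intervals, and each of them supplies one linear functional. The hypothesis says that the $k$-th interval ends no later than $2^k$, and this alone gives the bound on $L^\infty$. The bound on $\widetilde{L^p}$ holds because the intervals are disjoint. The latter estimate is the one made in \cite[Lemma 2.2]{MS17} for a fixed dyadic averaging operator. What we add is the choice of intervals adapted to $f$ and $g$, which makes Calder\'on's theorem unnecessary.

The operator is constructed in Section 3, and Le\'snik's theorem follows in Section 4 with an operator of norm at most $4$. The theorem itself does not specify a constant, but for $p=1$ the proofs in \cite{Le15} and \cite{MS17} give $1+\varepsilon$ and $1$, respectively. For completeness, the Appendix recovers the constant $1$, as well as the matrix theorem of \cite{Le15}, by a separate short argument. It is not used elsewhere in the paper.

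\section{Basic definitions}

We write $L^0$ for the space of real measurable functions on $\mathbb R_+=(0,\infty)$, identified when equal almost everywhere. The following properties of $\widetilde h$ are immediate from its definition. It is nonincreasing, $\|\widetilde h\|_{L^\infty}=\|h\|_{L^\infty}$, and
\[
\widetilde{h_1+h_2}\leq\widetilde{h_1}+\widetilde{h_2},\qquad\widetilde{ch}=|c|\widetilde h\quad(c\in\mathbb R).
\]
For each $t>0$ we have $|h|\leq\widetilde h(t)$ a.e.\ on $[t,\infty)$, and so $|h|\leq\widetilde h$ a.e. If $u$ is nonincreasing and $|h|\leq u$ a.e., then $\widetilde h\leq u$.

For a Banach function space $X$, the space $\widetilde X=\{h\in L^0:\widetilde h\in X\}$ is normed by $\|h\|_{\widetilde X}=\|\widetilde h\|_X$. We abbreviate $\Sigma_p=\widetilde{L^p}+L^\infty$. Note that $\int_0^t\widetilde h^{\,p}<\infty$ for all $h\in\Sigma_p$ and $t>0$.

The $K$-functional of a couple $(X_0,X_1)$ is
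\[
K(t,h;X_0,X_1)=\inf\{\|h_0\|_{X_0}+t\|h_1\|_{X_1}:h=h_0+h_1\}.
\]
The notation $T:(X_0,X_1)\to(Y_0,Y_1)$ means that $T$ is linear on $X_0+X_1$ and bounded from $X_i$ to $Y_i$ for $i=0,1$. The larger of these two norms is called the norm of $T$. The couple $(X_0,X_1)$ is a {\it relative Calder\'on couple} with respect to $(Y_0,Y_1)$ if, whenever $f\in X_0+X_1$ and $g\in Y_0+Y_1$ satisfy
\[
K(t,g;Y_0,Y_1)\leq K(t,f;X_0,X_1)\quad\text{for all }t>0,
\]
some such $T$ maps $f$ to $g$. When the two couples coincide, this is the definition of a {\it Calder\'on couple}.

\section{Dyadic version of Calder\'on's theorem}

The whole construction is contained in the next statement.

\begin{theorem}\label{thm:dyadic}
Let $1\leq p<\infty$ and let $f,g\in\Sigma_p$ satisfy
\[
G(t):=\int_0^t\widetilde g^{\,p}\leq\int_0^t\widetilde f^{\,p}=:F(t)\quad\text{for all }t>0.
\]
Then there is a linear operator $T$ on $\Sigma_p$ such that $Tf=g$,
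\[
\|T\|_{L^\infty\to L^\infty}\leq2^{1/p}\quad\text{and}\quad\|T\|_{\widetilde{L^p}\to\widetilde{L^p}}\leq4^{1/p}.
\]
\end{theorem}

\begin{proof}
For $k\in\mathbb Z$ let $w_k\geq0$ be the smallest number with $F(w_k)=G(2^k)$. Since $F$ is continuous, $F(0)=0$ and $G\leq F$, this number exists and
\[
w_{k-1}\leq w_k\leq2^k.
\]
By Minkowski's inequality, the formula
\[
N_k(h)=\Big(\int_{w_{k-1}}^{w_k}\widetilde h^{\,p}\Big)^{1/p}
\]
defines a seminorm on $\Sigma_p$. We have $N_k(f)^p=G(2^k)-G(2^{k-1})\geq2^{k-1}\widetilde g(2^k)^p$, and therefore
\begin{equation}\label{eq:g}
|g|^p\leq2^{1-k}N_k(f)^p\quad\text{a.e.\ on }I_k=[2^k,2^{k+1}).
\end{equation}
If $N_k(f)>0$, the Hahn--Banach theorem gives a linear functional $\lambda_k$ on $\Sigma_p$ with $\lambda_k(f)=1$ and $|\lambda_k(h)|\leq N_k(h)/N_k(f)$ for all $h$. If $N_k(f)=0$, then $g=0$ a.e.\ on $I_k$ and we take $\lambda_k=0$. Put
\[
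Th=\sum_{k\in\mathbb Z}\lambda_k(h)\,g\chi_{I_k}.
\]
The intervals $I_k$ partition $\mathbb R_+$, so $T$ is well defined and linear, and $Tf=g$. By \eqref{eq:g},
\begin{equation}\label{eq:T}
|Th|^p\leq2^{1-k}N_k(h)^p\quad\text{a.e.\ on }I_k.
\end{equation}

Let $h\in L^\infty$. Since $w_k\leq2^k$, we have $N_k(h)^p\leq2^k\|h\|_{L^\infty}^p$, and \eqref{eq:T} gives $\|Th\|^p_{L^\infty}\leq2\|h\|^p_{L^\infty}$.

Let $h\in\widetilde{L^p}$. By \eqref{eq:T}, the nonincreasing function $\sum_k2^{1-k}N_k(h)^p\chi_{(0,2^{k+1})}$ majorizes $|Th|^p$, hence also $(\widetilde{Th})^p$. Integrating, and using that the intervals $(w_{k-1},w_k)$ are disjoint, we get
\[
\|Th\|_{\widetilde{L^p}}^p\leq4\sum_{k\in\mathbb Z}N_k(h)^p\leq4\|h\|_{\widetilde{L^p}}^p.\qedhere
\]
\end{proof}

\begin{remark}
To see where the operator comes from, take $p=1$ and $f,g$ positive and nonincreasing. The classical monotone change of variables $w=F^{-1}\circ G$ gives an operator $h\mapsto(h\circ w)w'$ which sends $f$ to $g$ and is a contraction on $L^1$. It may be unbounded on $L^\infty$, because $w'$ may be unbounded. However, $w(t)\leq t$, so the mean of $w'$ over $[t/2,t]$ is at most $2$, and a dyadic discretization removes the obstacle. Dyadic blocks are a familiar tool in this subject. They appear, together with operators made of rank-one pieces, in Kalton's paper \cite{Ka93}, and are applied systematically to the spaces $\widetilde X$ in \cite{KT24}.
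\end{remark}

\section{Calder\'on couples}

It remains to express the hypothesis of Theorem \ref{thm:dyadic} through the $K$-functional. For $p=1$ the following estimate is Sinnamon's formula \cite{Si91} (cf.\ \cite{Le15}), and its proof is the usual truncation.

\begin{proposition}\label{prop:K}
For $1\leq p<\infty$, $h\in\Sigma_p$ and $t>0$,
\[
\Big(\int_0^{t^p}\widetilde h^{\,p}\Big)^{1/p}\leq K(t,h;\widetilde{L^p},L^\infty)\leq2^{1-1/p}\Big(\int_0^{t^p}\widetilde h^{\,p}\Big)^{1/p}.
\]
\end{proposition}

\begin{proof}
If $h=h_0+h_1$, then $\widetilde h\leq\widetilde{h_0}+\|h_1\|_{L^\infty}$, and Minkowski's inequality on $(0,t^p)$ gives the lower bound. For the upper bound, put $a=\widetilde h(t^p)$ and $h_0=\sign(h)(|h|-a)_+$. Then $|h-h_0|\leq a$ and $\widetilde{h_0}\leq(\widetilde h-a)\chi_{(0,t^p)}$. As $(x-a)^p+a^p\leq x^p$ for $x\geq a$, we obtain
\[
\|h_0\|_{\widetilde{L^p}}^p+(ta)^p\leq\int_0^{t^p}\widetilde h^{\,p}.
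\]
Now apply the inequality $x+y\leq2^{1-1/p}(x^p+y^p)^{1/p}$ to $x=\|h_0\|_{\widetilde{L^p}}$ and $y=ta$.
\end{proof}

The main theorem is now immediate.

\begin{theorem}[Le\'snik 2015]\label{thm:main}
Let $1\leq p<\infty$. Then $(\widetilde{L^p},L^\infty)$ is a Calder\'on couple. The operator in the definition can be chosen with norm at most $2^{1+1/p}\leq4$.
\end{theorem}

\begin{proof}
Suppose that $K(t,g;\widetilde{L^p},L^\infty)\leq K(t,f;\widetilde{L^p},L^\infty)$ for all $t>0$, and let $c=2^{1-1/p}$. By Proposition \ref{prop:K}, Theorem \ref{thm:dyadic} applies to $cf$ and $g$. If $T$ is the resulting operator, then $cT$ maps $f$ to $g$ and has norm at most $4^{1/p}c=2^{1+1/p}$.
\end{proof}

The extension to Lorentz spaces given in \cite{Le15} needs only a change of variables. Let $\varphi$ be concave and increasing, with $\varphi(0^+)=0$ and $\varphi(\infty)=\infty$, and let $\Lambda_\varphi$ be the space with the norm $\int_0^\infty h^*\,d\varphi$.

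\begin{corollary}
$(\widetilde{\Lambda_\varphi},L^\infty)$ is a relative Calder\'on couple with respect to $(\widetilde{L^1},L^\infty)$.
\end{corollary}

\begin{proof}
The function $\varphi$ is an increasing, locally bi-Lipschitz bijection of $\mathbb R_+$. Hence $Uh=h\circ\varphi$ is a bijection of $L^0$ and $\widetilde{Uh}=\widetilde h\circ\varphi$. Since $\int\widetilde h\circ\varphi\,d\varphi=\int\widetilde h$, the map $U$ is an isometry of $\widetilde{L^1}$ onto $\widetilde{\Lambda_\varphi}$. It is also an isometry of $L^\infty$ onto itself, so it preserves $K$-functionals. Apply Theorem \ref{thm:main} to $U^{-1}f$ and $g$, and compose the operator obtained with $U^{-1}$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} holds on $[0,1]$ as well. Indeed, extension by zero and restriction to $[0,1]$ are contractions for both norms, so extension preserves the $K$-functional. One extends $f$ and $g$, applies the theorem, and restricts.
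\end{remark}

\section{Appendix}

Here we recover the sharp constant for $p=1$. The ingredients are known. Cutting a concave function along lines is an old device (cf.\ \cite{AC84}, \cite{BS86}, \cite{CW76}), successive averagings of this kind were used for down spaces in \cite{MS06}, and the final extension step follows \cite{AC12} and \cite{MS17}. The saving comes from working only with nonincreasing functions, for which the averagings converge by monotonicity.

We use the Hahn--Banach--Kantorovich theorem \cite[Theorem 1.25]{AB06}: if $q$ is a sublinear map from a real vector space $V$ into a Dedekind complete vector lattice, such as $L^0$, then a linear map on a subspace of $V$ which is dominated by $q$ has a linear extension to $V$ dominated by $q$.

\begin{theorem}[Masty\l o--Sinnamon 2017]
For $p=1$ the operator in Theorem \ref{thm:main} can be chosen with norm at most $1$.
\end{theorem}

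\begin{proof}
Let $Q$ be the cone of nonnegative nonincreasing functions in $L^1+L^\infty$. By a {\it cut} we mean a map $A:Q\to Q$ which changes $u$ only on a fixed open interval $J$, possibly empty. On $J$ it replaces $u$ by its mean if $J$ is bounded, and by $\theta u(\infty)$ if $J$ is unbounded, where $\theta\in[0,1]$ is fixed. A cut is additive, positively homogeneous and order preserving, and $\int_0^tAu\leq\int_0^tu$ for all $t$.

Given $u\in Q$ with primitive $U(t)=\int_0^tu$, and a line $\ell(t)=c+dt$ with $c,d\geq0$, there is a cut $A$ such that $Au$ has primitive $\min(U,\ell)$. Indeed, $J=\{t>0:U(t)>\ell(t)\}$ is an open interval, which we may assume nonempty, and $U=\ell$ at its finite endpoints. If $J$ is bounded, the mean of $u$ over $J$ is $d$. Otherwise $u(\infty)\geq d$, and we choose $\theta$ with $\theta u(\infty)=d$.

By Proposition \ref{prop:K}, the primitives $F$ and $G$ of $\widetilde f$ and $\widetilde g$ satisfy $G\leq F$. Let $\ell_1,\ell_2,\dots$ be supporting lines of the concave function $G$ at the positive rationals. Choose cuts $A_n$ successively so that $A_n\cdots A_1\widetilde f$ has primitive $\min(F,\ell_1,\dots,\ell_n)$. These minima decrease to $G$.

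For any $u\in Q$, the primitives of $A_n\cdots A_1u$ are nonnegative and concave, and they decrease with $n$. Their limit is thus the primitive of some $Pu\in Q$. Derivatives of convergent concave functions converge a.e., so $A_n\cdots A_1u\to Pu$ a.e. Consequently $P$ is additive, positively homogeneous and order preserving, and $P\widetilde f=\widetilde g$. Moreover, $\int_0^tPu\leq\int_0^tu$ for all $t$, so $P$ increases neither the $L^1$ norm nor the $L^\infty$ norm.

The map $q(h)=P\widetilde h$ is sublinear on $\Sigma_1$ and dominates the map $sf\mapsto sg$ on $\mathbb Rf$. (If $f=0$, then $g=0$.) Extend the latter to a linear map $T\leq q$. Since $q(-h)=q(h)$ and $q(h)$ is nonincreasing, we have $\widetilde{Th}\leq P\widetilde h$. Hence $T$ is a contraction on $\widetilde{L^1}$ and on $L^\infty$.
\end{proof}

Finitely many cuts give the matrix theorem of \cite{Le15} (cf.\ \cite{BS86}). A matrix with nonnegative entries is {\it monotone} if it maps nonnegative nonincreasing vectors to nonincreasing vectors. It is {\it substochastic} if all its row and column sums are at most $1$, and {\it doubly stochastic} if they all equal $1$.

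\begin{corollary}
Let $a,b\in\mathbb R^n$ be nonnegative and nonincreasing, with $\sum_{i\leq k}b_i\leq\sum_{i\leq k}a_i$ for $1\leq k\leq n$. Then $b=Aa$ for a monotone substochastic matrix $A$. If equality holds for $k=n$, then $A$ can be taken doubly stochastic.
\end{corollary}

\begin{proof}
Regard vectors as step functions on $(0,n)$, extended by zero, and let $F,G$ be the primitives of $a,b$. Choose $\alpha\in[0,n]$ with $F(\alpha)=G(n)$, taking $\alpha=n$ in the case of equality. Multiplication by $\chi_{(0,\alpha)}$ turns $F$ into $\min(F,G(n))$. The $n$ cuts along the lines which agree with $G$ on $[0,1],\dots,[n-1,n]$ then turn it into $G$. These lines are at least $G(n)$ on $[n,\infty)$, so each cut is an averaging over a subinterval of $(0,n)$, or the identity. Finally, average over the unit intervals. The composition is a linear map of $\mathbb R^n$ sending $a$ to $b$. Each factor is positive and preserves $Q$, and the averagings preserve both $\chi_{(0,n)}$ and the integral. This gives all the stated properties.
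\end{proof}

\begin{thebibliography}{CW76}

\bibitem[AB06]{AB06} C. D. Aliprantis and O. Burkinshaw, \emph{Positive Operators}, Springer, Dordrecht, 2006.

\bibitem[AC84]{AC84} J. Arazy and M. Cwikel, \emph{A new characterization of the interpolation spaces between $L^p$ and $L^q$}, Math. Scand. 55 (1984), 253--270.

\bibitem[AC12]{AC12} E. Avni and M. Cwikel, \emph{Calder\'on couples of $p$-convexified Banach lattices}, arXiv:1107.3238.

\bibitem[BS86]{BS86} C. Bennett and R. Sharpley, \emph{$K$-divisibility and a theorem of Lorentz and Shimogaki}, Proc. Amer. Math. Soc. 96 (1986), 585--592.

\bibitem[BK91]{BK91} Yu. A. Brudnyi and N. Ya. Krugljak, \emph{Interpolation Functors and Interpolation Spaces I}, North-Holland, Amsterdam, 1991.

\bibitem[Ca66]{Ca66} A. P. Calder\'on, \emph{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz}, Studia Math. 26 (1966), 273--299.

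\bibitem[CW76]{CW76} R. V. Chacon and J. B. Walsh, \emph{One-dimensional potential embedding}, S\'eminaire de Probabilit\'es X, Lecture Notes in Math. 511, Springer, 1976, 19--23.

\bibitem[Ka93]{Ka93} N. J. Kalton, \emph{Calder\'on couples of rearrangement invariant spaces}, Studia Math. 106 (1993), 233--277.

\bibitem[KT24]{KT24} T. Kiwerski and J. Tomaszewski, \emph{Arithmetic, interpolation and factorization of amalgams}, arXiv:2401.05526.

\bibitem[Le15]{Le15} K. Le\'snik, \emph{Monotone substochastic operators and a new Calder\'on couple}, Studia Math. 227 (2015), 21--39; arXiv:1502.04882.

\bibitem[LS71]{LS71} G. G. Lorentz and T. Shimogaki, \emph{Interpolation theorems for the pairs of spaces $(L^p,L^\infty)$ and $(L^1,L^q)$}, Trans. Amer. Math. Soc. 159 (1971), 207--221.

\bibitem[MS06]{MS06} M. Masty\l o and G. Sinnamon, \emph{A Calder\'on couple of down spaces}, J. Funct. Anal. 240 (2006), 192--225.

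\bibitem[MS17]{MS17} M. Masty\l o and G. Sinnamon, \emph{Calder\'on--Mityagin couples of Banach spaces related to decreasing functions}, J. Funct. Anal. 272 (2017), 4460--4482; arXiv:1601.06861.

\bibitem[Si91]{Si91} G. Sinnamon, \emph{Interpolation of spaces defined by the level function}, Harmonic Analysis (Sendai, 1990), Springer, Tokyo, 1991, 190--193.

\end{thebibliography}

\end{document}
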